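\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\Delta t}
\newcommand{\sM}{\sqrt M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\tr}{v\cdot\nabla}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{[\![#1]\!]}
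\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{Relaxation to equilibrium and uniform-in-time convergence of dynamical low-rank approximation for the Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Boltzmann equation describes a dilute gas that relaxes to a Maxwellian for large times and follows the Navier--Stokes--Fourier equations for small Knudsen numbers. Low-rank methods make its six-dimensional phase space affordable, but it has been open whether they can be nonlinearly stable and reproduce these limits. In this work, we answer the question for hard spheres near equilibrium, using Galerkin schemes in which a fixed space of velocity functions is protected from truncation. We give a necessary and sufficient condition on this space for exponential relaxation, uniformly in the rank, the mesh, the time step and the Knudsen number. We show that the fluid limit is guaranteed if and only if thirteen specific functions are protected. We then prove error bounds that are uniform in time and in the Knudsen number. With 22 protected functions, they cover smooth global Navier--Stokes--Fourier flows of any size. An explicit example shows that protecting only the collision invariants fails at every rank.
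\end{abstract}

{\small\textit{Keywords:} Boltzmann equation, hypocoercivity, asymptotic-preserving scheme, dynamical low-rank approximation, macro-micro decomposition}

\section{Introduction}\label{sec:intro}

A dilute gas is described by its density $F(t,x,v)$ at time $t$, position $x$ and velocity $v$. If the Mach and Knudsen numbers both equal $\eps\in(0,1]$, the Boltzmann equation on the diffusive time scale is
\[
\eps\,\partial_tF+v\cdot\nabla_xF=\frac1\eps\,Q(F,F),\qquad x\in\T^3,\quad v\in\R^3,
\]
where $Q$ is the collision operator. Two limits govern its solutions near the Maxwellian $M=(2\pi)^{-3/2}e^{-|v|^2/2}$. As $t\to\infty$, they relax to $M$ at a rate independent of $\eps$ \cite{Guo06,Briant}. As $\eps\to0$, the fluctuations $u$ and $\theta$ of velocity and temperature solve the Navier--Stokes--Fourier system \cite{BGL,DEL}
\begin{equation}\label{eq:NSF}
\partial_tu+\dv(u\otimes u)+\nabla p=\mu\Delta u,\qquad \dv u=0,\qquad \partial_t\theta+\dv(u\theta)=\kappa\Delta\theta .
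\end{equation}
A scheme that turns into a discretization of \eqref{eq:NSF} as $\eps\to0$ is called asymptotic-preserving (AP). Collisions leave every local Maxwellian unchanged, so both limits depend on the interplay of collisions and transport. For relaxation this mechanism is known as hypocoercivity \cite{DMS}. It has been carried over to discretizations of simpler kinetic models on fixed approximation spaces \cite{BHR,BF,BLR}.

Dynamical low-rank approximation (DLRA) \cite{KL} reduces the cost of the phase space by evolving a few basis functions in $x$ and in $v$, for instance with a basis-update \& Galerkin (BUG) integrator \cite{CKL}. It was applied to the Boltzmann equation in \cite{HW,EHZ}, where the number of collision evaluations depends on the rank and no longer on the spatial grid. The AP property in \cite{EHZ} concerns the compressible Euler limit and is proved for a BGK model.

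The analysis is less developed than the algorithms. The classical error bound \cite{KLW} needs a Lipschitz right-hand side that is almost tangent to the low-rank manifold. For linear transport, the diffusion limit and energy stability are treated in \cite{DingEL,EHK,GAP,LJZX}, and energy stability for thermal radiative transfer is shown in \cite{PFK,PK}. Convergence to equilibrium is proved in \cite{YEHS} for a relaxation model without transport. The review \cite[Section~8]{review} points out this restriction, and it lists nonlinear stability, mesh-robust error bounds and the full Boltzmann operator among the open problems of the field. Recently, Hu and Yu \cite{HY} obtained mesh-robust bounds for implicit step-and-truncate schemes for reaction--diffusion and Vlasov--Poisson equations. Their bounds hold on a bounded time interval and involve no Knudsen number. To our knowledge, no low-rank scheme with transport has been shown to relax to equilibrium at a rate independent of its discretization parameters. We also know of no stability or convergence theorem for a low-rank scheme with the full Boltzmann operator.

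Our starting point is an idea of Patwardhan, Frank and Kusch \cite{PFK}, which builds on conservative truncation \cite{EOS,EKS}. They add the vectors required by the diffusion limit to the basis, exempt them from truncation, and let the Galerkin step inherit an energy estimate. We observe that protected vectors can do more. The multiplier that proves hypocoercivity, Kawashima's compensating function \cite{SK,Kaw}, can be chosen with values in the protected space. It is then an admissible test function however the rest of the basis changes. This gives the following results for hard spheres.
\begin{itemize}
\item \textit{The exact condition for the fluid limit:} A protected space guarantees the AP property if and only if it contains an explicit space of dimension 13 (Theorem~\ref{thm:AP}).
\item \textit{The exact condition for relaxation:} A protected space guarantees global nonlinear stability and uniform exponential decay for small data if and only if it satisfies a Shizuta--Kawashima condition (Theorem~\ref{thm:decay}). No CFL condition and no restriction on the truncation are needed.
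\item \textit{Error bounds for all times and Knudsen numbers:} We propose a rank-adaptive integrator and bound its distance to fluid solutions and to Boltzmann solutions (Theorems~\ref{thm:NSF} and~\ref{thm:conv}). The bounds involve neither small singular values nor a tangent space assumption.
\end{itemize}

Section~\ref{sec:back} collects the facts that we need. Section~\ref{sec:stab} introduces protected Galerkin schemes and proves the two characterizations. Section~\ref{sec:dlra} presents the integrator and its error bounds. Section~\ref{sec:shear} shows by an example that conservation alone is not enough. The longer proofs are given in the appendices.

\section{Background}\label{sec:back}

This section first describes the collision operator, the macro-micro decomposition and the fluid limit. It then recalls DLRA in the form used below.

\subsection{Boltzmann equation}

Let $\T^3=(\R/2\pi\Z)^3$ and
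\[
Q(F,G)(v)=\int_{\R^3}\int_{\mathbb S^2}|(v-v_*)\cdot\sigma|\,\big(F(v')G(v_*')-F(v)G(v_*)\big)\,d\sigma\,dv_*,
\]
where $v'=v-((v-v_*)\cdot\sigma)\sigma$ and $v_*'=v+v_*-v'$. Writing $F=M+\eps\sM f$ and $\nabla=\nabla_x$, we obtain
\begin{equation}\label{eq:B}
\partial_tf+\cA f=\frac1\eps\Gamma(f,f),\qquad \cA=\frac1\eps\,\tr+\frac1{\eps^2}L,
\end{equation}
with
\[
\Gamma(a,b)=\frac{Q(\sM a,\sM b)+Q(\sM b,\sM a)}{2\sM},\qquad Lb=-2\Gamma(\sM,b).
\]
We denote the inner product and norm of $L^2(\R^3)$ by $(\cdot,\cdot)$ and $|\cdot|_0$. With $\nu=(1+|v|^2)^{1/2}$, let $D_\pm$ be the Hilbert spaces with norms $|b|_\pm=|\nu^{\pm1/2}b|_0$. They are dual to each other, and multiplication by $v_i$ maps $D_+$ boundedly to $D_-$.

\subsubsection{Macro-micro decomposition}

Let $N=\spn\{1,v_1,v_2,v_3,|v|^2\}\sM$ be the space of collision invariants and $P$ the orthogonal projection onto it. We split $f=Pf+f^\perp$ with $f^\perp=P^\perp f=f-Pf$. The following facts are classical. See \cite{CIP} for (a), \cite{Guo02} for (b) and \cite{BGL} for (c).

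\begin{property}\label{prop:coll}
The operators $L$ and $\Gamma$ commute with rotations and reflections of $v$. Moreover:
\begin{itemize}
\item[(a)] $L:D_+\to D_-$ is bounded and symmetric with kernel $N$, and $(Lb,b)\ge c_L|b^\perp|_+^2$ for some $c_L>0$.
\item[(b)] $P\Gamma(a,b)=0$ and $|\Gamma(a,b)|_-\le C(|a|_0|b|_++|a|_+|b|_0)$.
\item[(c)] $\Gamma(a,a)=\frac12L(a^2/\sM)$ for $a\in N$.
\end{itemize}
\end{property}

By (a), $L$ has a bounded inverse $L^{-1}:P^\perp D_-\to P^\perp D_+$. For real functions of $(x,v)$ with Fourier coefficients $\hat f_k$, we use the $H^2_xL^2_v$ inner product
\[
\ip fg=\sum_{k\in\Z^3}(1+|k|^2)^2(\hat f_k,\hat g_k),\qquad \|f\|^2=\ip ff,\qquad \|f\|_\pm=\|\nu^{\pm1/2}f\|.
\]
Since $\sum_k(1+|k|^2)^{-2}<\infty$, part (b) and Young's convolution inequality give
\begin{equation}\label{eq:Gamma}
\|\Gamma(f,g)\|_-\le C(\|f\|\,\|g\|_++\|f\|_+\|g\|).
\end{equation}
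The same bound holds with any higher Sobolev norm in $x$. We call $f$ \emph{normalized} if $P\hat f_0=0$, which means that $F$ has the total mass, momentum and energy of $M$.

\subsubsection{Fluid limit}

Define
\[
A_{il}=\Big(v_iv_l-\frac{|v|^2}3\delta_{il}\Big)\sM,\qquad B_i=v_i\frac{|v|^2-5}2\sM,\qquad g[u,\theta]=\Big(u\cdot v+\theta\,\frac{|v|^2-5}2\Big)\sM .
\]
The $A_{il}$ and $B_i$ span the eight-dimensional space $P^\perp\spn\{v_ia:a\in N,\ 1\le i\le3\}$. By symmetry, $(A_{il},L^{-1}B_j)=0$ and
\[
(A_{il},L^{-1}A_{jm})=\mu\big(\delta_{ij}\delta_{lm}+\delta_{im}\delta_{lj}-\tfrac23\delta_{il}\delta_{jm}\big),\qquad (B_i,L^{-1}B_l)=\tfrac52\kappa\,\delta_{il}.
\]
These identities define the coefficients $\mu,\kappa>0$ in \eqref{eq:NSF}. The same formulas hold without $L^{-1}$ if $\mu$ and $\kappa$ are replaced by $1$.

A normalized $N$-valued function $g$ satisfies $P\tr g=0$ exactly when $g=g[u,\theta]$ with $u,\theta$ of mean zero and $\dv u=0$. In that case $\tr g=A:\nabla u+B\cdot\nabla\theta$. For such $g$ and for $g'=g[u',\theta']$, set
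\[
z(g,g')=L^{-1}\big(\Gamma(g',g')-\tr g\big).
\]
Property~\ref{prop:coll}(c) and the identities above give the fluxes
\begin{equation}\label{eq:flux}
(z,A_{il})=u_i'u_l'-\frac{|u'|^2}3\delta_{il}-\mu(\partial_iu_l+\partial_lu_i),\qquad (z,B_i)=\frac52(u_i'\theta'-\kappa\,\partial_i\theta).
\end{equation}

The velocity spaces of interest are
\[
W_*=N\oplus L^{-1}\spn\{A_{il},B_i\}
\]
and the nested spaces
\begin{equation}\label{eq:Wj}
W_0=N,\qquad W_{j+1}=W_j+L^{-1}P^\perp\spn\{a,\ v_ia,\ \Gamma(a,b):a,b\in W_j,\ 1\le i\le3\}.
\end{equation}
All are finite-dimensional subspaces of $D_+$, and $\dim W_*=13$. Products of two collision invariants span a space of dimension 14 that contains the five invariants. Hence $W_*\subset W_1$ and $\dim W_1\le13+9=22$. Fixed bases of this Chapman--Enskog type are used for moment models in \cite{CLLW}.

\subsection{Dynamical low-rank approximation}

A function of rank $r$ has the form $f=\sum_{i,l=1}^rX_i(x)S_{il}V_l(v)$. Let $U$ and $V$ be the spans of its spatial and velocity factors, and write $\Pi_U,\Pi_V$ for the orthogonal projections onto them. DLRA \cite{KL} replaces the right-hand side $Z$ of an evolution equation by its tangential part
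\begin{equation}\label{eq:tangent}
\Pi_UZ+\Pi_VZ-\Pi_U\Pi_VZ .
\end{equation}
BUG integrators \cite{CKL} are composed of Galerkin problems. The K-step freezes $V$ and updates the spatial factors. The L-step freezes $U$ and updates the velocity factors. The S-step works in the product of the augmented bases, and a singular value decomposition (SVD) then lowers the rank. The variant in \cite{GAP} performs an L-step and then takes the K-step as the final Galerkin step.

\section{Energy stability of protected Galerkin schemes}\label{sec:stab}

We first study Galerkin schemes whose trial space changes arbitrarily from step to step, apart from a fixed protected part. Throughout, $\eps,\dt\in(0,1]$, $t_n=n\dt$, and $W$ is a finite-dimensional space with $N\subset W\subset D_+$.

\subsection{Spatio-temporal discretization}

Let $X_K$ be the real trigonometric polynomials with wave vectors $|k|\le K$, where $K\ge1$, and let $\Pi_K$ be the projection onto them. Given $f^n\in X_K\otimes D_+$, define the residual
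\[
R(y)=\frac{y-f^n}{\dt}+\cA y-\frac1\eps\Pi_K\Gamma(f^n,f^n).
\]
For a closed subspace $\cV\subset X_K\otimes D_+$, the \emph{Galerkin step in $\cV$} is the problem
\begin{equation}\label{eq:gal}
y\in\cV,\qquad \ip{R(y)}\psi=0\quad\text{for all }\psi\in\cV .
\end{equation}
Transport is skew-symmetric, so the underlying bilinear form is bounded and coercive for $\|\cdot\|_+$. By the Lax--Milgram lemma, \eqref{eq:gal} has a unique solution.

\begin{definition}
A \emph{$W$-protected scheme} is a sequence that starts from a normalized $f^0\in X_K\otimes D_+$ and in which $f^{n+1}$ solves the Galerkin step in some closed space $\cV_{n+1}$ with
\[
X_K\otimes W\subset\cV_{n+1}\subset X_K\otimes D_+ .
\]
We write $R^{n+1}=R(f^{n+1})$.
\end{definition}

The space $\cV_{n+1}$ may depend on the solution and need not contain $f^n$. Testing with $X_K\otimes N$ gives $PR^{n+1}=0$, that is, the local conservation laws
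\begin{equation}\label{eq:cons}
\frac{Pf^{n+1}-Pf^n}{\dt}+\frac1\eps P\tr f^{n+1}=0 .
\end{equation}
In particular, every $f^n$ is normalized.

Let $\cF_K$ be the space of normalized $g\in X_K\otimes N$ with $P\tr g=0$. For $g^n=g[u^n,\theta^n]\in\cF_K$, the expected limit scheme is
\begin{equation}\label{eq:limit}
\begin{aligned}
\frac{u^{n+1}-u^n}{\dt}+\Pi_K\dv(u^n\otimes u^n)+\nabla p^{n+1}&=\mu\Delta u^{n+1},\qquad \dv u^{n+1}=0,\\
\frac{\theta^{n+1}-\theta^n}{\dt}+\Pi_K\dv(u^n\theta^n)&=\kappa\Delta\theta^{n+1}.
\end{aligned}
\end{equation}
We call $W$ \emph{asymptotic-preserving} if the following holds for all $\dt$, $K$ and $g^0\in\cF_K$. Every family of $W$-protected schemes with $f^0=g^0$ satisfies $\|f^n-g^n\|_+\to0$ as $\eps\to0$, for each $n$.

\begin{theorem}\label{thm:AP}
The space $W$ is asymptotic-preserving if and only if $W_*\subset W$.
\end{theorem}

\begin{proof}
Fix $\dt$ and $K$, and suppose that $f^n\to g^n$ in $\|\cdot\|_+$. Testing \eqref{eq:gal} with $f^{n+1}$ gives
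\[
\frac{\|f^{n+1}\|^2}{2\dt}+\frac{c_L}{\eps^2}\|f^{n+1,\perp}\|_+^2\le\frac{\|f^n\|^2}{2\dt}+\frac1\eps\|\Gamma(f^n,f^n)\|_-\|f^{n+1,\perp}\|_+ .
\]
Thus $\|f^{n+1,\perp}\|_+=O(\eps)$, and $Pf^{n+1}$ is bounded in a finite-dimensional space. Let $a$ be any accumulation point of $f^{n+1}$. Multiplying \eqref{eq:cons} by $\eps$ shows that $a\in\cF_K$.

Let $\psi\in\cF_K$, and suppose that $\tilde\chi\in X_K\otimes W$ is independent of $\eps$ and satisfies
\begin{equation}\label{eq:chi}
\ip{L\tilde\chi}y=\ip{\tr\psi}y\quad\text{for all }y\in\cV_{n+1}.
\end{equation}
We test with $\psi+\eps\tilde\chi$. The terms $\eps^{-1}\ip{\tr f^{n+1}}\psi$ and $\eps^{-1}\ip{Lf^{n+1}}{\tilde\chi}$ cancel by \eqref{eq:chi}, and in the limit
\begin{equation}\label{eq:weak}
\Big\langle\frac{a-g^n}{\dt},\psi\Big\rangle+\ip{\tr a-\Gamma(g^n,g^n)}{\tilde\chi}=0 .
\end{equation}

If $W_*\subset W$, we may take $\tilde\chi=\chi:=L^{-1}\tr\psi$. The second term of \eqref{eq:weak} is then $-\ip{z(a,g^n)}{\tr\psi}$. By \eqref{eq:flux}, the identity \eqref{eq:weak} with this choice is the weak form of \eqref{eq:limit}. Hence $a=g^{n+1}$, and the AP property follows by induction.

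Conversely, let $W$ be asymptotic-preserving and choose $\cV_1=X_K\otimes W$. Let $\chi_W$ be the projection of $\chi$ onto $X_K\otimes(W\cap N^\perp)$ that is orthogonal for $\ip{L\,\cdot}{\cdot}$. It satisfies \eqref{eq:chi}. So \eqref{eq:weak} holds for $n=0$ and $a=g^1$ with both $\chi$ and $\chi_W$.

Take $\psi=g^0=b\cos(k\cdot x)$ with $0<|k|\le K$, where either $b=g[w,0]$ with $w\perp k$ or $b=g[0,1]$. The convective terms in \eqref{eq:limit} vanish, so $g^1$ is a positive multiple of $g^0$. The function $\Gamma(g^0,g^0)$ contains only the wave vectors $0$ and $\pm2k$, so it is orthogonal to $\chi$ and $\chi_W$. Subtracting the two identities gives
\[
0=\ip{\tr\psi}{\chi-\chi_W}=\ip{L(\chi-\chi_W)}{\chi-\chi_W}.
\]
Thus $\chi=\chi_W$, which means $L^{-1}((k\cdot v)b)\in W$. The functions $(k\cdot v)b$ are $A:(k\otimes w)$ and $B\cdot k$. As $k$ and $w$ vary, they span all $A_{il}$ and $B_i$.
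\end{proof}

\subsection{Stability analysis}

For $\omega\in\mathbb S^2$, let $T_\omega$ be multiplication by $v\cdot\omega$. The symmetric operator $E_\omega=PT_\omega|_N$ is the symbol of the linearized Euler equations. Its eigenvalues are $0$, with multiplicity three, and $\pm\sqrt{5/3}$. Consider the condition
\begin{equation}\label{eq:SK}
\Pi_WP^\perp T_\omega a\ne0\quad\text{for every $\omega\in\mathbb S^2$ and every eigenvector $a$ of $E_\omega$.}\tag{SK}
\end{equation}
This is the Shizuta--Kawashima condition \cite{SK} for the moment system on $W$.

\begin{theorem}\label{thm:decay}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $W$ satisfies \eqref{eq:SK}.
\item[(ii)] There are $\delta_0,C,c>0$ such that, for all $\eps$, $\dt$ and $K$, every $W$-protected scheme with $\|f^0\|_+\le\delta_0$ satisfies
\[
\|f^n\|\le Ce^{-ct_n}\|f^0\|_+\qquad\text{for all }n\ge0 .
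\]
\end{itemize}
Both hold if $W$ contains $W_*$ or the thirteen-moment space $N\oplus\spn\{A_{il},B_i\}$. Both fail if $\dim W<8$.
\end{theorem}

The theorem and all error bounds below rest on one perturbation estimate. It uses the mutually dual norms
\[
\|f\|_\eps^2=\|Pf\|^2+\eps^{-2}\|f^\perp\|_+^2,\qquad \|s\|_{\eps,*}^2=\|Ps\|^2+\eps^2\|s^\perp\|_-^2 .
\]

\begin{lemma}\label{lem:pert}
Let $W$ satisfy \eqref{eq:SK}. There are $\eta_0,\lambda\in(0,1]$ depending only on $W$, and for each $\Lambda\ge0$ there are $C_\Lambda,\eta_\Lambda>0$ depending only on $W$ and $\Lambda$, with the following property. Suppose that
\[
\eps\sup_n\|\varphi^n\|\le\eta_0,\qquad \dt\sum_{n\ge0}\|\varphi^n\|_+^2\le\Lambda^2 .
\]
Let $X_K\otimes W\subset\cV_n\subset X_K\otimes D_+$. Let $e^0\in X_K\otimes D_+$ and $e^n\in\cV_n$, $n\ge1$, be normalized and satisfy
\begin{equation}\label{eq:err}
\Big\langle\frac{e^{n+1}-e^n}{\dt}+\cA e^{n+1}-\frac1\eps\Gamma(2\varphi^n+e^n,e^n)-s^{n+1},\psi\Big\rangle=0\quad\text{for all }\psi\in\cV_{n+1}.
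\end{equation}
Put $q=(1+\lambda\dt)^{-1}$ and
\[
\rho_n^2=q^n\|e^0\|_+^2+\dt\sum_{l=1}^nq^{n-l}\|s^l\|_{\eps,*}^2 .
\]
If $\sup_n\rho_n\le\eta_\Lambda$, then $\|e^n\|\le C_\Lambda\rho_n$ for all $n$. If in addition all $\varphi^n$ and $s^n$ vanish, then also $\dt\sum_{n\ge0}\|e^n\|_+^2\le C\|e^0\|_+^2$.
\end{lemma}

\begin{remark}
Theorem~\ref{thm:decay} and Lemma~\ref{lem:pert} are proved in Appendix~\ref{app:stab}, in three parts. The first constructs a modified energy whose correction takes values in $X_K\otimes W$. The second absorbs the nonlinear term into the dissipation, as in Guo's energy method \cite{Guo02,Guo06}. The third shows that, if \eqref{eq:SK} fails, there are waves with arbitrarily weak damping.
\end{remark}

\section{Dynamical low-rank approximation for the Boltzmann equation}\label{sec:dlra}

We now choose the trial spaces by a low-rank basis update. The first subsection defines the integrator, and the second bounds its error.

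\subsection{Protected BUG integrator}

The integrator combines the order of substeps from \cite{GAP} with the augmentation and split truncation of \cite{PFK}. One step from $f^n$ to $f^{n+1}$ reads as follows.
\begin{enumerate}
\item \textbf{Truncation.} Compute the SVD of $(I-\Pi_W)f^n$ for the inner product $\ip\cdot\cdot$. Keep $r\ge0$ of its leading nonzero terms, where $r$ is chosen by any rule. Add $\Pi_Wf^n$ to them and call the result $\tilde f$.
\item \textbf{L-step.} Let $U$ be the span of the spatial factors of $\tilde f$. Solve \eqref{eq:gal} in $U\otimes D_+$ and call the solution $\ell$.
\item \textbf{Augmentation.} Let $V$ be spanned by $W$ and the velocity factors of $\tilde f$ and $\ell$.
\item \textbf{K-step.} Solve \eqref{eq:gal} in $X_K\otimes V$ and call the solution $f^{n+1}$.
\item \textbf{Residual control (optional).} Fix $\vartheta>0$. If $\eps\|R^{n+1}\|_->\vartheta$, compute the SVD of $\nu^{-1}R^{n+1}$ for the norm $\|\cdot\|_+$. Add its leading velocity singular vector to $V$ and return to step~4.
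\end{enumerate}
Without step~5, the rank is at most $2(\dim W+r)$. The K-step consists of one linear system of size $\dim V$ for each wave vector. The collision operator is evaluated only on pairs of velocity basis functions. For related uses of residuals in the basis update, see \cite{AC}.

\begin{theorem}\label{thm:int}
Step~5 terminates, and with or without it the integrator is a $W$-protected scheme. Consequently it conserves mass, momentum and energy locally. If $W_*\subset W$, it is asymptotic-preserving and satisfies Theorem~\ref{thm:decay}(ii) for every truncation rule.
\end{theorem}

\begin{proof}
Only termination needs a proof. Suppose that step~5 produces infinitely many nested spaces $V^{(l)}$ with residuals $R^{(l)}$. Let $V^\infty$ be the closure of their union in $D_+$. By C\'ea's lemma, the Galerkin solutions converge in $\|\cdot\|_+$ to the one in $X_K\otimes V^\infty$. Hence $R^{(l)}\to R^\infty$ in $\|\cdot\|_-$, and $R^\infty$ annihilates $X_K\otimes V^\infty$.

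The largest singular value of $\nu^{-1}R^{(l)}$ equals $\ip{R^{(l)}}{\psi_l}$ for some $\psi_l\in X_K\otimes V^{(l+1)}$ with $\|\psi_l\|_+=1$. It is therefore at most $\|R^{(l)}-R^\infty\|_-$. There are at most $\dim X_K$ singular values, so $\|R^{(l)}\|_-\to0$. This contradicts $\eps\|R^{(l)}\|_->\vartheta$.
\end{proof}

\begin{remark}
A two-sided Galerkin step in $X_K\otimes W+\widehat U\otimes\widehat V$, with any augmented bases $\widehat U$ and $\widehat V$, is also $W$-protected. The same is true after a Galerkin discretization of the velocity variable in a space containing $W$.
\end{remark}

\subsection{Error bounds uniform in time}

From now on, no constant depends on $\eps$, $\dt$, $K$, $n$ or the trial spaces. The first bound holds at fixed rank and does not require the flow to be small.

\begin{theorem}\label{thm:NSF}
Let $W_1\subset W$ and let $m\ge1$ be an integer. Let $(u,\theta)$ be a smooth solution of \eqref{eq:NSF} with mean zero that lies in $L^2((0,\infty)\times\T^3)$ together with all its derivatives, and put $g=g[u,\theta]$. There are $C,\eta>0$ such that every $W$-protected scheme satisfies
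\[
\sup_{n\ge0}\|f^n-g(t_n)\|\le C\big(\|f^0-g(0)\|_++\eps+\dt+K^{-m}\big)
\]
whenever the bracket is at most $\eta$.
\end{theorem}

For the comparison with the Boltzmann equation itself, we measure regularity by
\[
\tn f_p^2=\sum_{l=0}^p\int_0^\infty\|(1-\Delta)^{p/2}\partial_t^lf\|_+^2\,dt .
\]
For a given scheme, let $\vartheta$ be any bound for $\sup_n\eps\|R^n\|_-$. Step~5 allows us to prescribe it.

\begin{theorem}\label{thm:conv}
Let $(f^n)$ be a $W$-protected scheme.
\begin{itemize}
\item[(a)] Let $W$ satisfy \eqref{eq:SK}, and let $(f^n_{\rm full})$ be the scheme with $\cV_n=X_K\otimes D_+$ and the same initial value. There are $\delta_1,C>0$, depending only on $W$, such that $\|f^0\|_+\le\delta_1$ implies
\[
\sup_{n\ge0}\|f^n-f^n_{\rm full}\|\le C\vartheta .
\]
\item[(b)] Let $j,m\ge1$ be integers and $W_j\subset W$. Let $f$ be a normalized solution of \eqref{eq:B} with $\tn f_{j+m+2}\le\Lambda$ and $\eps\sup_t\|f(t)\|\le\eta_0$, where $\eta_0$ is from Lemma~\ref{lem:pert}. There are $C,\eta>0$, depending only on $W,j,m,\Lambda$, such that
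\[
\sup_{n\ge0}\|f^n-f(t_n)\|\le C\big(\|f^0-f(0)\|_++\dt+K^{-m}+\min\{\eps^j,\vartheta\}\big)
\]
whenever the bracket is at most $\eta$.
\end{itemize}
\end{theorem}

\begin{remark}
Both theorems are proved in Appendix~\ref{app:err}. Part (a) isolates the low-rank error. It allows initial layers and acoustic waves, and it needs no regularity beyond $\|f^0\|_+$. In part (b), a bound $\Lambda$ independent of $\eps$ corresponds to well-prepared data, as in the expansions of \cite{Guo06}. The term $\eps^j$ is obtained without step~5, and so at a fixed rank.
\end{remark}

\section{Shear flow test case}\label{sec:shear}

Conservative low-rank methods \cite{EOS,EKS} protect collision invariants. For $W=N$, condition \eqref{eq:SK} fails. The following example shows that the basis update does not repair this. Failures of the tangent space projection for other equations are discussed in \cite{AC}. Let
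\[
\cU=\spn\{\cos(mx_1):m\text{ odd},\ 1\le m\le K\},\qquad \cO=\{b\in D_+:b\text{ even in }v_1\text{ and odd in }v_2\}.
\]
For large $K$, the space $\cU\otimes\cO$ contains normalized data of any rank and any amplitude with $Pf^0=\alpha\cos(x_1)v_2\sM$, $\alpha\ne0$.

\begin{proposition}
Let $W=N$ and $f^0\in\cU\otimes\cO$. For all $\eps$, $\dt$ and every truncation rule, steps 1--4 give $Pf^n=Pf^0$ for all $n$.
\end{proposition}

\begin{proof}
For $y\in\cU\otimes\cO$, the function $\tr y$ contains only sines in $x_1$ and is odd in both $v_1$ and $v_2$. The function $\Gamma(y,y)$ contains only even frequencies, is even in $v_2$, and is orthogonal to $N$. Thus both are orthogonal to $\cU\otimes D_+$ and to $X_K\otimes(N+\cO)$.

Suppose that $f^n\in\cU\otimes\cO$. Then $\tilde f\in\cU\otimes\cO$ and $U\subset\cU$. By the orthogonality just noted, the L-step is solved by $\ell=(I+\dt\,\eps^{-2}L)^{-1}\Pi_Uf^n\in\cU\otimes\cO$. Hence $V=O\oplus N'$, where $O\subset\cO$ and $N'=\spn\{1,v_1,v_3,|v|^2\}\sM$ is even in $v_2$.

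Let $y\in\cU\otimes O$ be the Galerkin solution of $(y-f^n)/\dt+\eps^{-2}Ly=0$ in $X_K\otimes O$. The left-hand side is odd in $v_2$, and so it is also orthogonal to $X_K\otimes N'$. Therefore $y$ solves the K-step, and $f^{n+1}=y\in\cU\otimes\cO$. Finally, $P\tr y=0$, so \eqref{eq:cons} gives $Pf^{n+1}=Pf^n$.
\end{proof}

The same parities show that the projection \eqref{eq:tangent} annihilates $\tr f$ and $\Gamma(f,f)$ for every $f\in\cU\otimes\cO$. Classical DLRA therefore sees only the term $Lf$ and does not damp the shear flow either. With $W_*$ protected, the same data decay exponentially if they are small, by Theorem~\ref{thm:int}.

\section{Conclusion}

For the hard-sphere Boltzmann equation near equilibrium, we have determined which protected velocity spaces guarantee the fluid limit and which guarantee uniform relaxation. The resulting low-rank integrator converges uniformly in time and in the Knudsen number. The analysis is restricted to the torus, to a neighbourhood of $M$ and to first order in time, and it assumes exact velocity integrals. It does not give positivity of $F$. Nor does it bound the rank that residual control needs when $\eps$ is of order one.

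\appendix

\section{Proofs of Lemma~\ref{lem:pert} and Theorem~\ref{thm:decay}}\label{app:stab}

We begin with the modified energy. Its construction adapts the compensating function of \cite{SK,Kaw} to the space $W$.

\begin{lemma}\label{lem:S}
Let $W$ satisfy \eqref{eq:SK}. There is a symmetric operator $S$ on $X_K\otimes L^2(\R^3)$ such that $S-I$ has range in $X_K\otimes W$ and $\frac12\|f\|^2\le\ip{Sf}f\le2\|f\|^2$. For normalized $f\in X_K\otimes D_+$, it satisfies
\[
\|Sf\|_\eps\le C\|f\|_\eps,\qquad \ip{\cA f}{Sf}\ge c_1\|f\|_\eps^2,
\]
where $C,c_1>0$ depend only on $W$.
\end{lemma}

\begin{proof}
Let $\lambda_1,\lambda_2,\lambda_3$ be the distinct eigenvalues of $E_\omega$ and $P_1,P_2,P_3$ its spectral projections, extended by zero on $N^\perp$. The eigenvalues do not depend on $\omega$, so the projections are continuous in $\omega$. Define
\[
H_\omega=\Pi_WP^\perp T_\omega P,\qquad G_\omega=H_\omega^*H_\omega,\qquad G_\omega^{\rm d}=\sum_iP_iG_\omega P_i,\qquad Z_\omega=-2\sum_{i\ne l}\frac{P_iG_\omega P_l}{\lambda_i-\lambda_l}.
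\]
By \eqref{eq:SK} and compactness of $\mathbb S^2$, we have $G_\omega^{\rm d}\ge c>0$ on $N$. The operator $Z_\omega$ is skew-symmetric, and $\frac12(E_\omega Z_\omega-Z_\omega E_\omega)=G_\omega^{\rm d}-G_\omega$ on $N$.

Set $J_\omega=H_\omega-H_\omega^*+Z_\omega$. This operator is real and skew-symmetric, has range in $W$, and satisfies $J_{-\omega}=-J_\omega$ and $|J_\omega b|_+\le C|b|_0$. For complex $a\in N$ we have $H_\omega^*a=0$, and hence
\begin{equation}\label{eq:comp}
\re(T_\omega a,J_\omega a)=|H_\omega a|_0^2+\re(E_\omega a,Z_\omega a)=(G_\omega^{\rm d}a,a)\ge c|a|_0^2 .
\end{equation}

Let $\cJ$ be the Fourier multiplier with symbol $i|k|^{-1}J_{k/|k|}$ for $k\ne0$ and symbol $0$ for $k=0$. It is symmetric, maps real functions into $X_K\otimes W$, and satisfies $\|\cJ f\|_+\le C\|f\|$. For normalized $f$, we insert $\hat f_k=P\hat f_k+\hat f_k^\perp$ and use \eqref{eq:comp} to find
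\[
\ip{\tr f}{\cJ f}=\sum_{k\ne0}(1+|k|^2)^2\re\big(T_{k/|k|}\hat f_k,J_{k/|k|}\hat f_k\big)\ge c\|Pf\|^2-C\|f^\perp\|_+\|f\| .
\]

Now put $S=I+\delta\eps\cJ$ with $0<\delta\le1$. For small $\delta$, the two-sided bound on $\ip{Sf}f$ holds. The bound on $\|Sf\|_\eps$ follows from $\|\eps\cJ f\|_\eps\le C\|f\|$. Finally,
\begin{align*}
\ip{\cA f}{Sf}&=\eps^{-2}\ip{Lf}f+\delta\ip{\tr f}{\cJ f}+\delta\eps^{-1}\ip{Lf}{\cJ f}\\
&\ge c_L\eps^{-2}\|f^\perp\|_+^2+c\delta\|Pf\|^2-C\delta\eps^{-1}\|f^\perp\|_+\big(\|Pf\|+\|f^\perp\|_+\big)\\
&\ge(c_L-C'\delta)\eps^{-2}\|f^\perp\|_+^2+\tfrac12c\delta\|Pf\|^2
\end{align*}
by Young's inequality. It remains to fix $\delta$ small, depending only on $W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pert}]
Write $\cE_n=\ip{Se^n}{e^n}$, $\cD_n=\|e^n\|_\eps^2$ and $\Gamma_n=\Gamma(2\varphi^n+e^n,e^n)$. Since $X_K\otimes W\subset\cV_{n+1}$, we have $Se^{n+1}\in\cV_{n+1}$, and we use it as the test function in \eqref{eq:err}. The operator $S$ is symmetric and positive on the whole space, so
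\[
\ip{e^{n+1}-e^n}{Se^{n+1}}\ge\tfrac12(\cE_{n+1}-\cE_n),
\]
even though $e^n$ need not lie in $\cV_{n+1}$. Also $\|\eps^{-1}\Gamma_n\|_{\eps,*}=\|\Gamma_n\|_-$, because $P\Gamma_n=0$. Lemma~\ref{lem:S} and Young's inequality yield
\begin{equation}\label{eq:step}
\cE_{n+1}+c_1\dt\,\cD_{n+1}\le\cE_n+C\dt\big(\|\Gamma_n\|_-^2+\|s^{n+1}\|_{\eps,*}^2\big).
\end{equation}

We have both $\|e^n\|_+^2\le C\cD_n$ and $\|e^n\|_+^2\le C\cE_n+2\eps^2\cD_n$. With \eqref{eq:Gamma}, this gives
\begin{align*}
\|\Gamma_n\|_-^2&\le C\big(\|\varphi^n\|_+^2\|e^n\|^2+\|\varphi^n\|^2\|e^n\|_+^2+\|e^n\|^2\|e^n\|_+^2\big)\\
&\le C\|\varphi^n\|_+^2\cE_n+C(\eta_0^2+\cE_n)\cD_n .
\end{align*}
Choose $\eta_0$ so small that the last term contributes at most $\frac12c_1\dt\,\cD_n$ to \eqref{eq:step} when $\cE_n\le\eta_0^2$. For $n\ge1$ set $Y_n=\cE_n+\frac12c_1\dt\,\cD_n$. As long as $\cE_n\le\eta_0^2$, we obtain
\begin{equation}\label{eq:rec}
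Y_{n+1}+\tfrac12c_1\dt\,\cD_{n+1}\le\big(1+C\dt\|\varphi^n\|_+^2\big)Y_n+C\dt\|s^{n+1}\|_{\eps,*}^2 .
\end{equation}
For $n=0$ we argue directly. Taking $\eta_\Lambda\le1$ gives $\|e^0\|_+\le1$, so $\dt\|\Gamma_0\|_-^2\le C(1+\Lambda^2)\|e^0\|_+^2$. Thus \eqref{eq:rec} also holds for $n=0$ if we set $Y_0=C(1+\Lambda^2)\|e^0\|_+^2$.

Since $\dt\le1$, we have $Y_{n+1}\le C\cD_{n+1}$. Hence there is $\lambda\in(0,1]$ such that the left-hand side of \eqref{eq:rec} is at least $(1+\lambda\dt)Y_{n+1}$. Moreover, $\prod_n(1+C\dt\|\varphi^n\|_+^2)\le e^{C\Lambda^2}$. Iterating gives
\[
Y_n\le C(1+\Lambda^2)e^{C\Lambda^2}\rho_n^2 .
\]
For small $\eta_\Lambda$, the right-hand side is at most $\eta_0^2$. The condition $\cE_n\le\eta_0^2$ then holds for all $n\ge1$ by induction, and the first claim follows. If all $\varphi^n$ and $s^n$ vanish, summing \eqref{eq:rec} gives the second claim.
\end{proof}

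\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Assume (i). We apply Lemma~\ref{lem:pert} with $e^n=f^n$ and $\varphi^n=s^n=0$. Since $q^n\le e^{-\lambda t_n/2}$, statement (ii) follows.

Now assume (ii), and suppose that \eqref{eq:SK} fails. Then there are $\omega\in\mathbb S^2$, $\beta\in\R$ and $a\in N$ with $|a|_0=1$ and $\Pi_WT_\omega a=\beta a$. Take $\eps=1$, $0<|k|\le K$, $\cV_n=X_K\otimes W$ and $f^0=\alpha\,a\cos(k\cdot x)$. As $\alpha\to0$, the iterates $f^n/\alpha$ converge to those of the scheme without $\Gamma$, which therefore obey the bound in (ii). With $\mathcal B_k=\Pi_W(ik\cdot v+L)|_W$, this bound reads
\[
|(I+\dt\,\mathcal B_k)^{-n}a|_0\le Ce^{-ct_n}|a|_+ .
\]
Letting $\dt=t/n\to0$ gives $|e^{-t\mathcal B_k}a|_0\le Ce^{-ct}|a|_+$ for all $k\ne0$ and $t>0$.

By Dirichlet's approximation theorem, there are $k\in\Z^3\setminus\{0\}$ and $\tau\in\R$ for which $\xi=k-\tau\omega$ is arbitrarily small. Since $La=0$, we have $(\mathcal B_k-i\tau\beta)a=i\Pi_W(\xi\cdot v)a$. The semigroup $e^{-t\mathcal B_k}$ is contractive, so Duhamel's formula gives
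\[
1\le|e^{-t\mathcal B_k}a|_0+t|\xi|\,\big||v|a\big|_0\le Ce^{-ct}|a|_++t|\xi|\,\big||v|a\big|_0 .
\]
Choosing first $t$ large and then $\xi$ small is a contradiction.

It remains to check the last two claims. For $a=(\rho+u\cdot v+\theta(|v|^2-3)/2)\sM$, we have
\[
h:=P^\perp T_\omega a=A:(\omega\otimes u)+\theta\,B\cdot\omega .
\]
Under either inclusion, $W$ contains $L^{-1}h$ or $h$. Thus $\Pi_Wh=0$ forces $h=0$, and hence $u=0$ and $\theta=0$. But $\sM$ is not an eigenvector of $E_\omega$, so \eqref{eq:SK} holds. Finally, \eqref{eq:SK} requires $H_\omega$ to map the three-dimensional kernel of $E_\omega$ injectively into $W\cap N^\perp$. This needs $\dim W\ge8$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:NSF} and~\ref{thm:conv}}\label{app:err}

For a function $y$ with values in a Hilbert space and for $\dt\le1$, we use the sampling inequality
\begin{equation}\label{eq:sample}
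\sup_t\|y(t)\|^2+\dt\sum_{n\ge0}\|y(t_n)\|^2\le C\int_0^\infty\big(\|y\|^2+\|\partial_ty\|^2\big)\,dt .
\end{equation}
It follows from the fundamental theorem of calculus. Together with \eqref{eq:Gamma} and Leibniz' rule, it gives
\begin{equation}\label{eq:alg}
\tn{\nu^{-1}\Gamma(y,y')}_p\le C_p\tn y_p\tn{y'}_p\qquad\text{for }p\ge1 .
\end{equation}
For a function $\varphi(t,x,v)$, define its defect and the size of the defect by
\[
d=\partial_t\varphi+\cA\varphi-\frac1\eps\Gamma(\varphi,\varphi),\qquad \mathfrak d^2=\int_0^\infty\big(\|d\|_{\eps,*}^2+\|\partial_td\|_{\eps,*}^2\big)\,dt .
\]

\begin{lemma}\label{lem:cons}
Let $W$ satisfy \eqref{eq:SK} and $m\ge1$. Let $\varphi$ be normalized, with $\tn\varphi_{m+1}\le\Lambda$ and $\eps\sup_t\|\varphi(t)\|\le\eta_0$. Put $\vartheta'=0$ if $\varphi$ is $W$-valued, and $\vartheta'=\vartheta$ otherwise. There are $C,\eta>0$, depending only on $W,m,\Lambda$, such that every $W$-protected scheme satisfies
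\[
\sup_n\|f^n-\varphi(t_n)\|\le C\big(\|f^0-\varphi(0)\|_++\dt+K^{-m}+\mathfrak d+\vartheta'\big)
\]
whenever the bracket is at most $\eta$.
\end{lemma}

\begin{proof}
Set $\varphi^n=\Pi_K\varphi(t_n)$ and $e^n=f^n-\varphi^n$. By \eqref{eq:sample}, the sequence $\varphi^n$ satisfies the assumptions of Lemma~\ref{lem:pert}, and $\|\varphi(t_n)-\varphi^n\|\le CK^{-m}$. Since $\Pi_K$ commutes with $\cA$,
\[
\frac{e^{n+1}-e^n}{\dt}+\cA e^{n+1}-\frac1\eps\Pi_K\Gamma(2\varphi^n+e^n,e^n)=R^{n+1}-\Pi_Kd^{n+1},
\]
where
\[
d^{n+1}=d(t_{n+1})+\Big(\frac{\varphi(t_{n+1})-\varphi(t_n)}{\dt}-\partial_t\varphi(t_{n+1})\Big)+\frac1\eps\Gamma\big(\varphi(t_{n+1})+\varphi^n,\varphi(t_{n+1})-\varphi^n\big).
\]
We estimate the three terms in $\|\cdot\|_{\eps,*}$. The first is controlled by \eqref{eq:sample}. The square of the second is at most $C\dt\int_{t_n}^{t_{n+1}}\|\partial_t^2\varphi\|_+^2\,dt$. The third has no macroscopic part, so the norm cancels the factor $1/\eps$. By \eqref{eq:Gamma}, its square is at most
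\[
C\Lambda^2\Big(\dt\int_{t_n}^{t_{n+1}}\|\partial_t\varphi\|_+^2\,dt+K^{-2m}\|(1-\Delta)^{m/2}\varphi(t_n)\|_+^2\Big).
\]
Summing over $n$ gives
\[
\dt\sum_{n\ge1}\|d^n\|_{\eps,*}^2\le C(\mathfrak d^2+\dt^2+K^{-2m}).
\]

If $\varphi$ is $W$-valued, then $e^n\in\cV_n$ for $n\ge1$, and $R^n$ annihilates $\cV_n$. We apply Lemma~\ref{lem:pert} with $s^n=-\Pi_Kd^n$. Otherwise we apply it in the spaces $X_K\otimes D_+$ with $s^n=R^n-\Pi_Kd^n$. Here $\|R^n\|_{\eps,*}=\eps\|R^n\|_-\le\vartheta$ because $PR^n=0$, and $\dt\sum_{l\ge0}q^l\le2/\lambda$. In both cases $\sup_n\rho_n$ is bounded by a constant times the bracket.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NSF}]
Since $W_*\subset W_1\subset W$, condition \eqref{eq:SK} holds. We use a truncated expansion of the type in \cite{DEL}. Let $\pi$ be $p+|u|^2/3$ minus its spatial mean, and set
\[
w=\nabla\Delta^{-1}\partial_t\theta,\qquad y=z(g,g)+(\pi+w\cdot v)\sM,\qquad \varphi=g+\eps y .
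\]
Then $\varphi$ is normalized and $W_1$-valued. All the norms $\tn g_l$ and $\tn y_l$ are finite and independent of $\eps$.

By \eqref{eq:flux}, the moments of $\partial_tg+\tr y$ against $\sM$, $v\sM$ and $\frac12(|v|^2-5)\sM$ are
\begin{gather*}
-\partial_t\theta+\dv w,\qquad \partial_tu+\dv(u\otimes u)-\tfrac13\nabla|u|^2-\mu\Delta u+\nabla\pi,\\
\tfrac52\big(\partial_t\theta+\dv(u\theta)-\kappa\Delta\theta\big).
\end{gather*}
All three vanish, so $\partial_tg+P\tr y=0$. Moreover, $\tr g+Ly=\Gamma(g,g)$ by the definition of $z$. The defect of $\varphi$ is therefore
\[
d=P^\perp\tr y+\eps\,\partial_ty-\Gamma(2g+\eps y,y).
\]
Its macroscopic part is $\eps P\partial_ty$, and its microscopic part enters $\|\cdot\|_{\eps,*}$ with a factor $\eps$. By \eqref{eq:alg}, $\mathfrak d\le C\eps$. For small $\eps$ we also have $\eps\sup_t\|\varphi\|\le\eta_0$. Lemma~\ref{lem:cons} and $\sup_t\|\varphi-g\|_+\le C\eps$ complete the proof.
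\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
(a) The full scheme is $W$-protected. For small $\delta_1$, Lemma~\ref{lem:pert} gives $\sup_n\|f^n_{\rm full}\|\le\eta_0$ and $\dt\sum_n\|f^n_{\rm full}\|_+^2\le1$. We apply the lemma again in the spaces $X_K\otimes D_+$, with $\varphi^n=f^n_{\rm full}$, $e^n=f^n-f^n_{\rm full}$ and $s^n=R^n$. This proves the claim for $\vartheta$ below a constant depending only on $W$. For larger $\vartheta$, it follows because both sequences are bounded by Theorem~\ref{thm:decay}.

(b) If $\vartheta\le\eps^j$, we apply Lemma~\ref{lem:cons} with $\varphi=f$, for which $\mathfrak d=0$. Suppose that $\vartheta>\eps^j$. The microscopic part of \eqref{eq:B} reads
\[
f^\perp=\eps\Phi(f),\qquad \Phi(y)=L^{-1}P^\perp\big(\Gamma(y,y)-\tr y-\eps\,\partial_ty\big).
\]
By \eqref{eq:alg}, for $p\ge1$,
\[
\tn{\Phi(y)-\Phi(y')}_p\le C\big(1+\tn y_p+\tn{y'}_p\big)\tn{y-y'}_{p+1}.
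\]
Set $y_l=(I-\Pi_{W_l})f$. Then $y_0=f^\perp$, so $\tn{y_0}_{j+2}\le C\eps$. By \eqref{eq:Wj}, the function $\Phi(\Pi_{W_l}f)$ is $W_{l+1}$-valued, and hence
\[
y_{l+1}=\eps(I-\Pi_{W_{l+1}})\big(\Phi(f)-\Phi(\Pi_{W_l}f)\big).
\]
Each projection $\Pi_{W_l}$ is bounded on $D_+$. Induction on $l$ gives $\tn{y_l}_{j+2-l}\le C\eps^{l+1}$ for $0\le l\le j$. In particular, $\tn{y_j}_2\le C\eps^{j+1}$.

Now take $\varphi=\Pi_{W_j}f$. It is normalized and $W$-valued, with $\|\varphi\|\le\|f\|$ and $\tn\varphi_{m+1}\le C\Lambda$. Its defect is
\[
d=-\partial_ty_j-\cA y_j+\frac1\eps\Gamma(f+\varphi,y_j).
\]
Since $PL=0$ and $P\Gamma=0$, we get $\mathfrak d\le C\eps^{-1}\tn{y_j}_2\le C\eps^j$. Also $\sup_t\|f-\varphi\|_+\le C\eps^{j+1}$ by \eqref{eq:sample}. Lemma~\ref{lem:cons} with $\vartheta'=0$ gives the result.
\end{proof}

\end{document}
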